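# Tight approximability of ordered labeling with edge-dependent concave priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labeling problems with ordered labels have constant-factor approximation algorithms for the Potts, linear and truncated linear priors, provided that every edge carries the same prior. We determine the approximability, up to a universal constant, when the prior may change from edge to edge. To every family of concave priors on $k$ labels we attach a number $\Lambda$, the value of a small linear program over dyadic scales. We give a $14\Lambda$-approximation algorithm and show that the earthmover relaxation has integrality gap $\Omega(\Lambda)$. Under the Unique Games Conjecture, $\Omega(\Lambda)$ is also a hardness threshold. In particular, mixing Potts edges with total variation edges already has threshold $\Theta(\log k)$, as for arbitrary metrics. Truncated linear, SCAD and MCP priors have a threshold logarithmic in the ratio of the largest to the smallest cap. For a single truncated linear prior, we show that guarantees which leave the data term unscaled cannot have a factor below $3$. The known upper bound is $2+\sqrt2$.

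## 1. Introduction

Minimizing a data term plus a penalty on the differences of neighboring labels is a basic task in image analysis and in estimation on graphs. Two penalties, or *priors*, dominate. The linear prior $|x-y|$, also called total variation, can be minimized exactly [Ishikawa (2003)]. The Potts prior $1_{\{x\ne y\}}$ does not shrink large jumps and has a 2-approximation [Boykov, Veksler and Zabih (2001), Kleinberg and Tardos (2002)]. Concave priors lie between the two. For the truncated linear prior $\min\{|x-y|,M\}$, Gupta and Tardos (2000) obtained a factor of 4. Chekuri et al. (2005) improved this to $2+\sqrt2$ by rounding the earthmover relaxation, and Kumar, Veksler and Torr (2011) matched it with graph cuts. Reweighted graph cuts apply to more general priors [Ajanthan et al. (2015)], but give no approximation factor.

These constant factors require the same prior on all edges, up to a weight. That requirement is easily violated. One may want sharp boundaries on some edges and gradual change on others. For the SCAD [Fan and Li (2001)] and the MCP [Zhang (2010)], even an edge-dependent tuning parameter changes the shape of the prior, because it moves the point at which the penalty becomes flat.

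For such mixtures, hierarchical rounding in the manner of Kleinberg and Tardos (2002) gives a factor $O(\log k)$ with $k$ labels. Superconstant lower bounds are known for general metric labeling [Chuzhoy and Naor (2007), Karloff et al. (2009)], but they use specially constructed label metrics. To our knowledge, it has remained open whether concave priors on a line always admit a constant factor.

In this paper we answer this question in the negative and find the correct order for every family of concave priors. The obstruction is a conflict between scales. At each scale, a rounding procedure can either respect the order of the labels or ignore it. Nearly linear priors favor the first choice, and nearly flat priors favor the second. The cost of the best compromise is a number $\Lambda$, and we show that no algorithm improves on it by more than a constant factor.

Several ingredients come from earlier work. The algorithm combines the random windows and quantile rounding of Chekuri et al. (2005) with the uniform rounding of Kleinberg and Tardos (2002). Our passage from integrality gaps to hardness adapts Manokaran et al. (2008). Our gap instances are analyzed through the interfaces of a partition of the simplex. The closest use of this calibration method is the Multiway Cut bound of Chakarov and Makarychev (2026). We build the calibration by applying Stein's identity to a multiscale Gaussian field on the labels, in the spirit of the score arguments used in privacy lower bounds [Cai, Wang and Zhang (2021)].

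Throughout, $[k]=\{0,\dots,k-1\}$, logarithms are to base 2, $e_x$ is the $x$th unit vector, and $t_+=\max\{t,0\}$. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.

## 2. Main results

A *prior* is a function $\varphi:[0,\infty)\to[0,\infty)$ such that

- (i) $\varphi(0)=0$ and $\varphi(1)>0$;
- (ii) $\varphi$ is nondecreasing and concave.

Then $\varphi(t)/t$ is nonincreasing and $\varphi(|x-y|)$ is a metric on $[k]$. The Potts prior is $\min\{t,1\}$.

Fix a finite family $\mathcal F$ of priors. An instance consists of a multigraph $(V,E)$, data costs $c_v:[k]\to[0,\infty)$, weights $w_e\ge0$ and priors $\varphi_e\in\mathcal F$. The goal is to minimize, over $z\in[k]^V$, the energy

$$U(z)+P(z)=\sum_v c_v(z_v)+\sum_{e=uv}w_e\,\varphi_e(|z_u-z_v|).$$

The minimum is denoted by OPT.

A *fractional solution* assigns a distribution $\mu_v$ on $[k]$ to each vertex, and a coupling $\pi_e$ of $\mu_u$ and $\mu_v$ to each edge. Its data cost and prior cost are the corresponding expectations. Minimizing their sum is the earthmover relaxation. Its integrality gap is the supremum over instances of OPT divided by the relaxed optimum.

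Except in Theorem 3 and Lemmas 1 and 2, we take $k=2^n$. A *step* is a pair $(p,q)$ of distinct elements of $\{0,\dots,n\}$. It covers the scales $\ell$ with $\min\{p,q\}<\ell\le\max\{p,q\}$. We call it *ordered* if $p<q$ and *unordered* if $p>q$. A *plan* is a set of steps that covers each of $1,\dots,n$ exactly once.

For $\varphi\in\mathcal F$ and $m\in\{0,\dots,n\}$, the load of a step is

$$L_{\varphi,m}(p,q)=\frac{\varphi(2^p)\,\min\{2^m,2^q\}}{\varphi(2^m)\,2^{\min\{p,q\}}}.$$

Define

$$\Lambda=\Lambda(\mathcal F,k)=\min_{\Pi}\ \max_{\varphi,m}\ \mathbb E\sum_{(p,q)\in\text{plan}}L_{\varphi,m}(p,q),\tag{1}$$

where the plan is drawn from the distribution $\Pi$. There are at most $k^2$ plans, so (1) is a linear program of polynomial size.

Concavity gives

$$\varphi(2^\ell)\min\{2^m,2^\ell\}\le 2^\ell\varphi(2^m).\tag{2}$$

Thus each step $(\ell-1,\ell)$ has load at most 2. The step covering scale 1 has load at least 1 at $m=0$. Hence $1\le\Lambda\le2n$.

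The algorithm uses two ways of drawing one sample from each of many distributions on a finite ordered set. *Quantile sampling* applies all the quantile functions to one uniform variable. *Uniform sampling* is the procedure of Kleinberg and Tardos (2002). It has the correct marginals, and two samples differ with probability at most twice the total variation distance between their laws.

> **Algorithm 1.**
> 1. Find a fractional solution minimizing the data cost plus $14\Lambda$ times the prior cost.
> 2. Draw a plan from an optimal $\Pi$ in (1), and a uniform shift $s\in[k]$. The blocks of scale $i$ are the level sets of $a\mapsto\lfloor(a+s)/2^i\rfloor$ on $[k]$.
> 3. Each vertex $v$ selects one of the at most two blocks of scale $n$ according to $\mu_v$, by uniform sampling.
> 4. Process the steps from coarse to fine. For a step with $\{p,q\}=\{i,j\}$ and $i<j$, a vertex $v$ in a block $B$ of scale $j$ selects a subblock of scale $i$ according to $\mu_v(\cdot\mid B)$. Use quantile sampling if the step is ordered and uniform sampling otherwise. The randomness is shared within a block and independent across blocks and steps.
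> 5. Output the selected blocks of scale 0 as the labeling $\hat z$.

**Theorem 1.** *Algorithm 1 runs in randomized polynomial time, and*

$$\mathbb E[U(\hat z)+P(\hat z)]\le\min_z\{U(z)+14\Lambda P(z)\}.$$

*In particular, it is a $14\Lambda$-approximation.*

We use the following standard form of the Unique Games Conjecture (UGC) [Khot (2002), Khot and Regev (2008)]. For every $\delta>0$ there is an alphabet size $R$ such that it is NP-hard to distinguish regular bipartite unique games of value at least $1-\delta$ from those of value at most $\delta$. A proof has been announced [OpenAI (2026)]. We keep the statement as a hypothesis.

**Theorem 2.** *There is a universal constant $c>0$ such that, for every $\mathcal F$ and $k$:*

*(a) the earthmover relaxation has integrality gap at least $c\Lambda$;*

*(b) under the UGC, it is NP-hard to approximate OPT within any factor $\alpha$ with $1\le\alpha<c\Lambda$.*

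Together, Theorems 1 and 2 show that the approximation threshold is $\Theta(\Lambda)$, with constants independent of $\mathcal F$ and $k$.

Call an algorithm *data-preserving with factor $\alpha$* if its energy is at most $\min_z\{U(z)+\alpha P(z)\}$. Algorithm 1 is of this type in expectation, and the known factors $2$ and $2+\sqrt2$ also hold in this form. Such a guarantee is unaffected by adding a constant to the data term. This matters when that term is a negative log-likelihood. For a single prior, our method gives an explicit constant.

**Theorem 3.** *Let $M\ge1$ be an integer, let $\mathcal F=\{\min\{t,M\}\}$, and let $1\le\alpha<6M/(2M+1)$. Under the UGC, for all sufficiently large $k$, data-preserving approximation with factor $\alpha$ is NP-hard.*

**Remark 1.** For $M=1$ the bound is 2, which is the optimal factor for the Potts prior. It tends to 3 as $M\to\infty$. The best lower bound that we have found in the literature for the truncated linear prior is the one inherited from the Potts case.

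**Remark 2.** The underlying gap instances need no complexity assumption, and they bound the coupling ratios of Li and Anantharam (2019). Suppose that random variables $X_\mu\sim\mu$ are defined jointly for all distributions $\mu$. Suppose also that each pair is within a factor $\alpha$ of the optimal transport cost for every $\varphi\in\mathcal F$. Rounding our instances with this coupling shows that $\alpha\ge c\Lambda$. In the same way, the cost $\min\{|x-y|,1\}$ on $\mathbb R$ requires $\alpha\ge3$.

**Remark 3.** We have not optimized $c$, which is very small. Theorem 3 concerns only data-preserving guarantees, and it leaves the exact factor for large $M$ undetermined between $3$ and $2+\sqrt2$.

## 3. Theoretical examples

By Theorems 1 and 2, finding the order of the threshold amounts to evaluating (1). We do this for two classical families.

### 3.1. Capped priors

**Theorem 4.** *Let $\mathcal F$ consist of priors $\min\{t,M\}$, with smallest and largest caps $1\le M_-\le M_+\le k$. Then*

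$$\tfrac12\log(M_+/M_-)\le\Lambda\le2\log(M_+/M_-)+6.$$

Taking $M_-=1$ and $M_+=k$, and recalling that $\Lambda\le2n$, gives the following corollary.

**Corollary 1.** *If $\mathcal F$ contains the Potts prior and the linear prior, the integrality gap is $\Theta(\log k)$. Under the UGC, so is the approximation threshold.*

The SCAD and the MCP with parameters $(\lambda,a)$ lie between $\frac12\lambda\min\{t,a\lambda\}$ and $\lambda\min\{t,a\lambda\}$. Their loads are therefore within a factor 2 of those of the truncated linear prior.

**Corollary 2.** *Consider SCAD or MCP priors with a common $a$ and tuning parameters ranging from $\lambda_-$ to $\lambda_+$, where $1\le a\lambda_-\le a\lambda_+\le k$. Then $\Lambda\asymp1+\log(\lambda_+/\lambda_-)$.*

### 3.2. Bridge priors

**Theorem 5.** *(a) If $\mathcal F$ consists of priors $t^\gamma$ with $\gamma_0\le\gamma\le1-\gamma_0$, then $\Lambda=O(1/\gamma_0)$.*

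*(b) If $\mathcal F=\{t,t^\gamma\}$ with $0<\gamma<1$ and $k\ge4$, then $\Lambda\asymp\log k/\log\log k$, with constants depending on $\gamma$.*

Thus varying the exponent inside a compact subinterval of $(0,1)$ is harmless. Adding total variation edges makes the threshold unbounded.

## 4. Technical proofs

### 4.1. Proof of Theorem 1

Steps 2–5 define a label $X_\mu\sim\mu$ for all distributions $\mu$ simultaneously. The expected data cost therefore equals the fractional one. It suffices to show that

$$\mathbb E\,\varphi(|X_\mu-X_{\mu'}|)\le14\Lambda\,\varepsilon\,\varphi(t)\quad\text{for }\mu'=\mu+\varepsilon(e_y-e_x),\ t=|x-y|\ge1.\tag{3}$$

Indeed, a coupling $\pi_e$ can be carried out as a sequence of such moves, and $\varphi(|\cdot|)$ satisfies the triangle inequality.

Fix the plan and the shift. We charge the cost to the block in which the two selections first differ. Both selections reach a block $B$ with probability at most $b=\min\{\mu(B),\mu'(B)\}$, independently of the randomness used inside $B$.

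Let $T_B$ be the total variation distance between the two conditional laws on the subblocks of $B$. Then $bT_B\le\varepsilon$. Moreover, $T_B=0$ if $B$ contains neither $x$ nor $y$, or if both lie in the same subblock. The random shift separates $x$ and $y$ at scale $i$ with probability $\min\{1,t/2^i\}$.

*Unordered step $(j,i)$.* At most two blocks have $T_B>0$, and only if $x$ and $y$ are separated at scale $i$. A disagreement costs at most $\varphi(2^j)$. The expected charge is at most $4\varepsilon\varphi(2^j)\min\{t,2^i\}/2^i$.

*Ordered step $(i,j)$.* If the selected subblocks are $h\ge1$ positions apart, the cost is at most $2h\varphi(2^i)$. Under quantile sampling, $\mathbb Eh$ is the $\ell_1$ distance between the two conditional distribution functions.

If $B$ contains both $x$ and $y$, then $b\,\mathbb Eh$ equals $\varepsilon$ times the number of positions between their subblocks. Averaged over the shift, this case contributes at most $\varepsilon\min\{t,2^j\}/2^i$.

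If $x$ and $y$ are separated at scale $j$, each of their two blocks has $b\,\mathbb Eh\le\varepsilon2^{j-i}$. The expected charge for the step is therefore at most $6\varepsilon\varphi(2^i)\min\{t,2^j\}/2^i$.

Choose $m$ with $2^m\le t<2^{m+1}$. In both cases the charge is at most $12\varepsilon\varphi(t)L_{\varphi,m}(p,q)$. Step 3 of the algorithm adds at most $2\varepsilon(t/k)\varphi(k)\le2\varepsilon\varphi(t)$. Averaging over the plan gives (3), since $12\Lambda+2\le14\Lambda$. ∎

### 4.2. Two lemmas for the lower bounds

Let $\Delta=\{\theta\in(0,1)^k:\sum_x\theta_x=1\}$, with its $(k-1)$-dimensional volume $d\theta$. A *partition* is a map $X:\Delta\to[k]$ whose level sets have locally finite perimeter.

We use the structure theorem for such partitions [Ambrosio, Fusco and Pallara (2000), Theorems 3.59 and 4.17]. There are an interface $J\subset\Delta$, a unit normal $\nu$ on $J$ with $\sum_x\nu_x=0$, and labels $X^+\ne X^-$ on its two sides, such that for every $h:[k]\to\mathbb R$,

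$$D(h\circ X)=\big(h(X^+)-h(X^-)\big)\,\nu\,d\mathcal H\quad\text{on }J,\tag{4}$$

and this measure vanishes off $J$. Here $\mathcal H$ is $(k-2)$-dimensional Hausdorff measure. Formula (4) says that each piece of interface has one pair of labels and one normal, whichever direction it is crossed in. Both lower bounds rest on this fact.

A *continuum instance* consists of a probability density $\rho$, real functions $c_a$ for $a\in[k]$, and weights $w_\varphi(x,y)\ge0$ for $\varphi\in\mathcal F$ and $x<y$. The functions $\rho$ and $c_a$ are continuous and compactly supported in $\Delta$. Set

$$U(X)=\int c_{X(\theta)}(\theta)\,d\theta,\qquad P(X)=\sum_{\varphi,\,x<y}w_\varphi(x,y)\int_J\rho\;\varphi(|X^+-X^-|)\,|\nu_x-\nu_y|\,d\mathcal H,$$

$$U^\circ=\int\sum_a\theta_ac_a(\theta)\,d\theta,\qquad P^\circ=\sum_{\varphi,\,x<y}w_\varphi(x,y)\,\varphi(|x-y|).$$

**Lemma 1.** *Suppose that $U(X)+P(X)\ge T$ for every partition $X$. Then for every $\varepsilon>0$ there is a finite instance with $\mathrm{OPT}\ge T-\varepsilon$ that has a fractional solution of data cost at most $U^\circ+\varepsilon$ and prior cost at most $P^\circ+\varepsilon$. Its data costs are nonnegative if the $c_a$ are, and may otherwise have either sign.*

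*Proof.* Take as vertices the points of $\Delta\cap(\mathbb Z/N)^k$, and let $V_N$ be the volume of a lattice cell. Give the vertex $\theta$ the data costs $V_Nc_a(\theta)$.

For $x<y$, join $\theta$ to $\theta+(e_x-e_y)/N$ by an edge with prior $\varphi$ and weight $NV_Nw_\varphi(x,y)\rho(\theta)$, for each $\varphi\in\mathcal F$. Between the same points, add an auxiliary edge of weight $\delta NV_N$ with a fixed prior $\varphi_0\in\mathcal F$.

The fractional solution $\mu_\theta=\theta$ pays $\varphi(|x-y|)/N$ per unit of edge weight. As $N\to\infty$, its two costs tend to $U^\circ$ and $P^\circ+O(\delta)$. Fix $\delta$ so that the last term is below $\varepsilon/2$.

Suppose that, for infinitely many $N$, some labeling $X_N$ has energy below $T-\varepsilon$. Extend $X_N$ to be constant on the lattice cells spanned by the vectors $(e_x-e_0)/N$. The data term is bounded below, so the auxiliary edges bound the perimeters of the level sets, locally uniformly in $N$. By BV compactness, a subsequence converges in $L^1_{\rm loc}$ to a partition $X$. Its data costs converge to $U(X)$.

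On the integers up to $k$, every prior is a nonnegative combination of the functions $\min\{t,M\}$ with integer $M$. Also,

$$\min\{|a-b|,M\}=\tfrac12\sum_I|1_I(a)-1_I(b)|,$$

where $I$ runs over the intervals of $M$ consecutive integers. It therefore suffices to pass to the limit for $u_N=1_I\circ X_N$ and $u=1_I\circ X$.

Let $v=e_x-e_y$, and let $\zeta\in C^1_c(\Delta)$ satisfy $|\zeta|\le\rho$. Summation by parts gives

$$\int u\,\partial_v\zeta=\lim_N NV_N\sum_\theta\zeta(\theta)\big(u_N(\theta)-u_N(\theta+v/N)\big)\le\liminf_N NV_N\sum_\theta\rho(\theta)\,\big|u_N(\theta)-u_N(\theta+v/N)\big|.$$

By (4), the supremum of the left side over $\zeta$ is $\int_J\rho\,|1_I(X^+)-1_I(X^-)|\,|\nu_x-\nu_y|\,d\mathcal H$. Summing over $I$, $\varphi$, $x$ and $y$ gives $U(X)+P(X)\le T-\varepsilon$, a contradiction. ∎

The next lemma adapts the reduction of Manokaran et al. (2008). We include the proof because we need several priors and separate control of the two costs. Its slack also allows all weights to be rounded to rational numbers.

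**Lemma 2.** *Fix $\varepsilon>0$ and an instance $\mathcal I$ with a fractional solution of data cost $U_0$ and prior cost $P_0$. Under the UGC, it is NP-hard to distinguish the following two cases, for instances with the same $k$ and $\mathcal F$.*

- *Some labeling has $U(z)\le U_0+\varepsilon$ and $P(z)\le P_0+\varepsilon$.*
- *Every labeling has energy at least $\mathrm{OPT}(\mathcal I)-\varepsilon$.*

*Proof.* Take a unique game in which the edge $sr$ requires the label of $s$ to be $\sigma_{sr}$ applied to the label of $r$. For a string $\xi$ of length $R$, put $(\xi^{sr})_h=\xi_{\sigma_{sr}(h)}$.

The new vertices are the triples $(v,r,\xi)$, where $v$ is a vertex of $\mathcal I$, $r$ is a right vertex of the game, and $\xi\in(\operatorname{supp}\mu_v)^R$. Write a labeling as $F_{v,r}(\xi)$.

Draw a left vertex $s$ and two independent neighbors $r,r'$. The new energy is the expectation of the sum of the following terms.

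1. For each $v$, the term $c_v(F_{v,r}(\xi^{sr}))$, with $\xi\sim\mu_v^R$.
2. For each $e=uv$, the term $w_e\varphi_e(|F_{u,r}(\xi^{sr})-F_{v,r'}(\xi'^{\,sr'})|)$, with $(\xi,\xi')\sim\pi_e^R$.
3. For each $v$, the term $\tau^{-3/4}\varphi_0(|F_{v,r}(\xi^{sr})-F_{v,r'}(\xi'^{\,sr'})|)$. Here $\xi\sim\mu_v^R$, and $\xi'$ resamples each coordinate of $\xi$ independently with probability $\tau$.

We choose a small $\vartheta>0$, then $\tau$, and finally the game parameter $\delta$.

If a labeling $\chi$ of the game has value at least $1-\delta$, take $F_{v,r}(\xi)=\xi_{\chi(r)}$. Its data cost is $U_0$, and its prior cost is at most $P_0+O(\tau^{1/4}+\delta\tau^{-3/4})$.

For soundness, let $g_{v,s,a}(\xi)=\Pr_r\{F_{v,r}(\xi^{sr})=a\}$, and let $p_{v,s,a}$ be its mean. Given $s$, the disagreement probability in term 3 is

$$\sum_a\big(p_{v,s,a}-\mathrm{Stab}_{1-\tau}(g_{v,s,a})\big),\tag{5}$$

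where $\mathrm{Stab}_{1-\tau}(g)=\mathbb E\,g(\xi)g(\xi')$. Every summand is nonnegative.

Let $G,G'$ be standard Gaussians with correlation $1-\tau$. Put $\Gamma(p)=\Pr(G\le t,G'\le t)$, where $\Pr(G\le t)=p$. For $p\in[1/k,1-\vartheta]$ and small $\tau$,

$$p-\Gamma(p)\ge c_1\sqrt\tau,\qquad c_1=c_1(k,\vartheta)>0.$$

To see this, write $G'=(1-\tau)G+\sqrt{2\tau-\tau^2}\,G''$ with $G''$ independent of $G$, and use the event $\{t-\sqrt\tau\le G\le t,\ G''>2\}$.

By Theorem 4.4 of Mossel, O'Donnell and Oleszkiewicz (2010), there are $d$ and $\iota>0$, independent of $R$, with the following property. If $g$ takes values in $[0,1]$ and all its degree-$d$ influences are at most $\iota$, then $\mathrm{Stab}_{1-\tau}(g)\le\Gamma(\mathbb Eg)+c_1\sqrt\tau/2$.

Call $s$ *bad* if some $g_{v,s,a}$ has a degree-$d$ influence above $\iota$. By convexity, for at least a fraction $\iota/2$ of the neighbors $r$, the corresponding coordinate has degree-$d$ influence at least $\iota/2$ in $1_{\{F_{v,r}=a\}}$. Each $r$ has at most $2dk|V|/\iota$ such coordinates.

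Label each bad $s$ by its influential coordinate, and each $r$ by a random coordinate from its list. In expectation, this satisfies a fraction of the game edges at least $\iota^2/(4dk|V|)$ times the fraction of bad $s$. Hence, if the game has value at most $\delta$ and $\delta$ is small, at most a fraction $\vartheta$ of the $s$ are bad.

Suppose that $s$ is not bad. If $\max_ap_{v,s,a}<1-\vartheta$ for some $v$, then (5) shows that term 3 costs at least $\varphi_0(1)c_1\tau^{-1/4}/2$. This exceeds $\mathrm{OPT}(\mathcal I)$ for small $\tau$.

Otherwise, each $v$ has a label of probability at least $1-\vartheta$. These labels form a labeling of $\mathcal I$, so terms 1 and 2 cost at least $(1-2\vartheta)\mathrm{OPT}(\mathcal I)$. The total energy is thus at least $(1-\vartheta)(1-2\vartheta)\mathrm{OPT}(\mathcal I)$. ∎

### 4.3. Proof of Theorem 2

We may assume that $\Lambda$ exceeds a large universal constant, since otherwise the theorem is trivial for small $c$. We first turn the dual of (1) into weights on the scales. These weights then define a covariance matrix.

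By the minimax theorem, there are $\lambda_{\varphi,m}\ge0$, summing to 1, such that every plan has $\lambda$-weighted load at least $\Lambda$. For $p,q\in\{0,\dots,n\}$, put

$$Q(p,q)=\sum_{\varphi,m}\lambda_{\varphi,m}\frac{\varphi(2^p)\min\{2^m,2^q\}}{\varphi(2^m)}.$$

The weighted load of a step is $Q(p,q)/2^{\min\{p,q\}}$. The function $Q$ is nondecreasing in each argument, and it at most doubles when one argument increases by 1. By (2), $Q(\ell,\ell)\le2^\ell$.

**Lemma 3.** *There are $d_1,\dots,d_n\in[0,2]$ with $S=\sum_\ell d_\ell\ge\Lambda/4$ such that, for all $p,q\in\{0,\dots,n\}$,*

$$\sum_\ell d_\ell\,2^{-\ell}\min\{2^p,2^\ell\}\min\{2^q,2^\ell\}\le9\,Q(p,q).\tag{6}$$

*Proof.* Let $h(\ell)$ be the least weighted load of a set of steps covering exactly the scales $1,\dots,\ell$, each once. Then $h(0)=0$ and $h(n)\ge\Lambda$. Shortening or deleting the top step does not increase the load, so $h$ is nondecreasing.

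Start with $d_\ell=h(\ell)-h(\ell-1)$. Appending one step shows that, for $i=\min\{p,q\}$ and $j=\max\{p,q\}$,

$$2^i\sum_{i<\ell\le j}d_\ell\le Q(p,q).\tag{7}$$

In particular, $d_\ell\le r_\ell:=2^{1-\ell}Q(\ell,\ell)\le2$. Note that $2^\ell r_\ell$ is nondecreasing and $2^{-\ell}r_\ell$ is nonincreasing.

Scan the scales upward. Keep $d_\ell$ if the weights kept so far satisfy $\sum_{\ell'<\ell}d_{\ell'}2^{\ell'}\le2^\ell r_\ell$, and replace it by zero otherwise. Considering the last kept scale up to $i$, we obtain

$$\sum_{\ell\le i}d_\ell2^\ell\le2\cdot2^ir_i=4Q(i,i).$$

A discarded weight is less than $\sum_{\ell'<\ell}d_{\ell'}2^{\ell'-\ell}$, with the sum taken over kept weights. The discarded total is therefore at most the kept total.

Now scan the surviving weights downward, using the test $\sum_{\ell'>\ell}d_{\ell'}2^{-\ell'}\le2^{-\ell}r_\ell$. Again at least half of the total is kept, and we also obtain

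$$\sum_{\ell\ge j}d_\ell2^{-\ell}\le4^{1-j}Q(j,j).$$

Split the sum in (6) into the ranges $\ell\le i$, $i<\ell\le j$ and $\ell>j$. By the last two displays and (7), it is at most

$$4Q(i,i)+Q(p,q)+4\cdot2^{i-j}Q(j,j)\le9Q(p,q).\qquad∎$$

Let $g_\ell(x,y)=(1-|x-y|/2^\ell)_+$. This is $2^{-\ell}$ times the number of integer intervals of $2^\ell$ points containing both $x$ and $y$, so it is positive semidefinite. Hence

$$C=S^{-1}\sum_\ell d_\ell\,g_\ell$$

is a covariance matrix on $[k]$ with unit diagonal. Since $\sum_xg_\ell(a,x)\le2^\ell$ and $d_\ell\le2$,

$$\sum_xC(a,x)\le4k/S.\tag{8}$$

Partition $[k]$ into consecutive blocks of $2^m$ labels. Let $\mathcal P_m$ be the set of pairs $x<y$ lying in the same block or in adjacent blocks. Define

$$w_\varphi(x,y)=\sum_{m:\,(x,y)\in\mathcal P_m}\frac{\lambda_{\varphi,m}}{k\,2^m\varphi(2^m)}.$$

We have $|\mathcal P_m|\le\frac32k2^m$, and its pairs are at distance less than $2^{m+1}$. Thus $P^\circ\le3$.

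**Lemma 4.** *For $a\ne b$ and $\nu\in\mathbb R^k$ with $\sum_x\nu_x=0$,*

$$\sum_x|C(a,x)-C(b,x)|\Big(|\nu_x|+\frac{\|\nu\|_1}{k}\Big)\le\frac{576\,k}{S}\sum_{\varphi,\,x<y}w_\varphi(x,y)\,\varphi(|a-b|)\,|\nu_x-\nu_y|.$$

*Proof.* Consider the Peetre $K$-functional

$$\omega(t)=\inf_{\nu=\psi+\psi'}\Big\{\|\psi\|_1+t\sum_x|\psi'_{x+1}-\psi'_x|\Big\}.$$

It is concave and nondecreasing, with $\omega(0)=0$. We need three facts about it.

First, subtracting the means of $\psi$ and $\psi'$ shows that $\sum_{x\in I}|\nu_x|\le2\omega(t)$ for every set $I$ of at most $t$ labels.

Second, taking $\psi'$ to be the block averages of $\nu$ gives

$$\omega(2^m)\le2^{1-m}\sum_{(x,y)\in\mathcal P_m}|\nu_x-\nu_y|.\tag{9}$$

Third, by concavity there are $\beta_q\ge0$ such that $\omega(2^m)=\sum_{q=0}^n\beta_q\min\{2^m,2^q\}$ for $m=0,\dots,n$.

Put $D=|a-b|$. The difference $|g_\ell(a,\cdot)-g_\ell(b,\cdot)|$ is at most $\min\{1,D/2^\ell\}$. It vanishes outside two intervals, each of fewer than $2^{\ell+1}$ points. On each interval, the sum of $|\nu_x|+\|\nu\|_1/k$ is at most

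$$2\omega(2^{\ell+1})+2^{\ell+2}\omega(k)/k\le8\,\omega(2^\ell).$$

The left side of the lemma is therefore at most $16S^{-1}\sum_\ell d_\ell\min\{1,D/2^\ell\}\,\omega(2^\ell)$.

Choose $p$ with $2^p\le D<2^{p+1}$. By the third fact and (6),

$$\sum_\ell d_\ell\min\{1,D/2^\ell\}\,\omega(2^\ell)\le18\sum_q\beta_qQ(p,q)\le18\sum_{\varphi,m}\lambda_{\varphi,m}\frac{\varphi(D)}{\varphi(2^m)}\,\omega(2^m).$$

Applying (9) finishes the proof. ∎

*The instance.* Let $\Phi$ be a centered Gaussian vector with covariance $C$, and put $\eta=1/S\le1$. Take a $C^1$ function $f$ with $0\le f'\le2$, equal to $\eta$ on $(-\infty,1]$ and to $1+\eta$ on $[2,\infty)$. Define

$$Z=\frac1k\sum_xf(\Phi_x)\in[\eta,2],\qquad\mu_x=\frac{f(\Phi_x)}{kZ}.$$

The random point $\mu$ stays in a compact subset of $\Delta$. Let $\kappa$ be a smooth symmetric probability density on $\{\theta:\sum_x\theta_x=0\}$. Take its support so small that $\mu+\operatorname{supp}\kappa$ also stays in a compact subset of $\Delta$. Set

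$$\rho(\theta)=\mathbb E\,\kappa(\theta-\mu),\qquad c_a(\theta)=S\,\mathbb E\big[Z^2(1-\Phi_a)_+\,\kappa(\theta-\mu)\big].$$

On the event $\{\Phi_a\le1\}$ we have $SZ^2\mu_a=Z/k\le2/k$. Hence $U^\circ\le2\,\mathbb E(1-\Phi_0)_+\le4$.

*The bound for partitions.* Fix a partition $X$ and put

$$\bar u_a(\mu)=\int\kappa(\theta-\mu)1_{\{X(\theta)=a\}}\,d\theta,\qquad W=\mathbb E\Big[Z^2\sum_a\Phi_a\,\bar u_a(\mu)\Big].$$

The functions $\bar u_a$ are smooth and nonnegative, and they sum to 1. We have $\Phi_a\ge1-(1-\Phi_a)_+$ and $\mathbb EZ\ge p_0:=\Pr(\Phi_0\ge2)$. Therefore

$$W\ge p_0^2-U(X)/S.\tag{10}$$

For an upper bound, use Stein's identity $\mathbb E[\Phi_aH]=\sum_xC(a,x)\,\mathbb E[\partial H/\partial\Phi_x]$ with $H=Z^2\bar u_a(\mu)$. This function is $C^1$ and bounded, with bounded gradient. Writing $f'_x=f'(\Phi_x)$, we have

$$\frac{\partial H}{\partial\Phi_x}=\frac{2Zf'_x}{k}\,\bar u_a(\mu)+\frac{Zf'_x}{k}\,\langle\nabla\bar u_a(\mu),\,e_x-\mu\rangle.$$

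By (8), the first term contributes at most $32/S$ to $W$. By (4), the second contributes

$$\mathbb E\int_J\kappa(\theta-\mu)\sum_x\frac{f'_x}{k}\,\big(C(X^+,x)-C(X^-,x)\big)\,Z\,\big(\nu_x-\langle\nu,\mu\rangle\big)\,d\mathcal H(\theta).$$

Since $Z\le2$ and $Z\mu_y\le2/k$,

$$Z\,|\nu_x-\langle\nu,\mu\rangle|\le2\big(|\nu_x|+\|\nu\|_1/k\big).$$

Lemma 4 now bounds the second contribution by $2304\,P(X)/S$. Combining this with (10), and using $U(X)\ge0$, gives

$$U(X)+P(X)\ge T:=\frac{p_0^2S-32}{2304}.$$

Because $S\ge\Lambda/4$ and $\Lambda$ is large, $T$ is at least a universal multiple of $\Lambda$. On the other hand, $U^\circ+P^\circ\le7$. Lemma 1 proves (a), and Lemma 2 then proves (b). ∎

### 4.4. Proof of Theorem 3

Let $\varphi(t)=\min\{t,M\}$ and $k\ge8M$. Write $\|t\|$ for the distance from $t$ to $k\mathbb Z$, and define

$$G(t)=M\,1_{\{\|t\|=0\}}+(2M-\|t\|)_+.$$

Then $G(0)=3M$ and $\sum_{t\in[k]}G(t)=4M^2+M$.

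Give every pair $x<y$ the weight $1/(k-4M)$. Give each of the $k$ cyclically adjacent pairs an additional weight $(M+1)/2$. Call the resulting weights $w(x,y)$. Then

$$P^\circ\le\frac{Mk(k-1)}{2(k-4M)}+\frac{(M+1)(k-1+M)}2=k\big(M+\tfrac12\big)+O_M(1).$$

We claim that, for $a\ne b$ and every $\nu\in\mathbb R^k$,

$$\Big|\sum_x\nu_x\big(G(x-b)-G(x-a)\big)\Big|\le\varphi(|a-b|)\sum_{x<y}w(x,y)\,|\nu_x-\nu_y|.\tag{11}$$

Neither side changes when a constant is added to $\nu$. By decomposing $\nu$ into level sets and taking complements, it suffices to treat $\nu=1_A$ with $1\le|A|\le k/2$.

Put $d=\varphi(|a-b|)$. We first check that

$$\sum_x\big(G(x-b)-G(x-a)-d\big)_+\le d(M+1).$$

If $|a-b|\le M$, the difference of the two tent functions is at most $d$, so only the spike at $b$ contributes. It contributes at most $M$. If $|a-b|>M$, then $d=M$ and the sum is at most $\sum_x(G(x-b)-M)_+=M^2+M$.

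The difference $G(x-b)-G(x-a)$ is positive at fewer than $4M$ points. Exchanging $a$ and $b$ if necessary, we conclude that the left side of (11) is at most

$$d\min\{|A|,4M\}+d(M+1).$$

Now $\min\{|A|,4M\}\le|A|(k-|A|)/(k-4M)$, and $A$ separates at least two cyclically adjacent pairs. This proves (11).

Take any smooth probability density $\rho$ with compact support in $\Delta$. Let $v_x=e_x-k^{-1}\mathbf 1$, and set

$$c_a=\sum_xG(x-a)\,\partial_{v_x}\rho.$$

Integration by parts, (4) and (11) show that every partition satisfies

$$U(X)=-\int_J\rho\sum_x\nu_x\big(G(x-X^+)-G(x-X^-)\big)\,d\mathcal H\ \ge\ -P(X).$$

Integration by parts also gives

$$U^\circ=-\sum_{a,x}G(x-a)\big(1_{\{x=a\}}-k^{-1}\big)=-3Mk+4M^2+M.$$

Since $\alpha<3M/(M+\frac12)$, we have $U^\circ+\alpha P^\circ<0$ for large $k$.

Apply Lemma 1 with $T=0$. Add a constant to the data costs of each vertex to make them nonnegative, and let $K$ be the total added. Then apply Lemma 2.

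In the first case of that lemma,

$$\min_z\{U(z)+\alpha P(z)\}\le K+U^\circ+\alpha P^\circ+2(1+\alpha)\varepsilon.$$

In the second case, every labeling has energy at least $K-2\varepsilon$. For small $\varepsilon$, a data-preserving algorithm with factor $\alpha$ distinguishes the two cases. ∎

### 4.5. Proofs of Theorems 4 and 5

For the lower bounds we use the following consequence of (1). For any probability weights on the pairs $(\varphi,m)$, the least weighted load of a plan is at most $\Lambda$.

*Theorem 4.* Let $i=\lfloor\log M_-\rfloor$ and $j=\lceil\log M_+\rceil$. Use the step $(0,i)$, the steps $(\ell-1,\ell)$ for $i<\ell\le j$, and the step $(n,j)$, omitting any that are empty. The first and last have load at most 1, and the others have load at most 2. This gives the upper bound.

For the lower bound, put weight $\frac12$ on the cap $M_-$ with $m=n$, and weight $\frac12$ on the cap $M_+$ with $m=0$. Suppose that the interval between $p$ and $q$ meets $[\log M_-,\log M_+]$ in length $s>0$.

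An ordered step has load $2^q/\max\{2^p,M_-\}\ge2^s$ for the first choice. An unordered step has load $\min\{2^p,M_+\}/2^q\ge2^s$ for the second. In either case the weighted load is at least $s/2$. These lengths sum to $\log(M_+/M_-)$ over any plan. ∎

*Theorem 5.* For $\varphi(t)=t^\gamma$, an ordered step $(p,q)$ with $q\le p+s$ has load at most

$$2^s\min\big\{2^{\gamma(p-m)},\,2^{(1-\gamma)(m-p)}\big\}.\tag{12}$$

Taking $s=1$ and summing over $p$ proves (a).

For (b), use ordered steps of length $s=\lceil\frac12\log n\rceil$, with the last one possibly shorter. Each has load at most 1 for the linear prior. By (12), their total load for $t^\gamma$ is $O_\gamma(\sqrt n)$. Hence $\Lambda=O_\gamma(n/\log n)$.

Conversely, put weight $\frac12$ on the linear prior with $m=0$. Spread the remaining weight evenly over $t^\gamma$ with $m=0,\dots,n$.

An unordered step covering $s$ scales has weighted load at least $2^s/2$. An ordered one has load 1 for the linear prior, and load $2^{(1-\gamma)s}$ for $t^\gamma$ at $m=q$. Its weighted load is therefore at least

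$$\tfrac12\big(1+2^{(1-\gamma)s}/(n+1)\big).$$

Both quantities are at least $c_\gamma s/\log n$ for some $c_\gamma>0$. Summing over the plan proves (b). ∎
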